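\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\aff}{\widetilde{S}_N}
\newcommand{\ext}{\widehat{S}_N}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\tbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{\tau}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title{Integral formulas of multi-species ASEP,\\ $q$-PushTASEP and $q$-TAZRP on a ring}
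\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove contour integral formulas for the transition probabilities of the ASEP, the $q$-PushTASEP and the $q$-TAZRP on a ring, for any number of species and any initial state. The last two models may have site-dependent rates. We also find the joint distribution of the currents of all species across a bond. With one species, the transition formulas for the ASEP and the $q$-TAZRP reduce to those of Liu, Saenz and Wang.
\end{abstract}

\section{Introduction}

This paper concerns the finite-time law of integrable particle systems with several species on the ring $\Z/L\Z$. Three models are treated: the asymmetric simple exclusion process (ASEP), the $q$-deformed pushing exclusion process ($q$-PushTASEP), and the $q$-deformed totally asymmetric zero range process ($q$-TAZRP). For each of them we write the transition probability, and the joint law of the currents across a bond, as a sum of $N$-fold contour integrals, where $N$ is the number of particles.

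On the line, formulas of this kind go back to Sch\"utz \cite{Sch} for the TASEP, to Tracy and Widom \cite{TW08} for the ASEP, and to \cite{KL,WW} for the $q$-TAZRP. Tracy and Widom later allowed several species \cite{TW13}, and the multi-species theory on the line was developed further in \cite{Kuan,Lee,BW,dGMW}.

On the ring, Baik and Liu \cite{BL} treated the TASEP, and Feh\'er and Pozsgay \cite{FP} studied the related XXZ chain. The closest work to ours is that of Liu, Saenz and Wang \cite{LSW}. They kept track of the winding number and expressed the transition probabilities of the ASEP and the $q$-TAZRP as sums over the affine symmetric group. Li and Saenz \cite{LS} then obtained integral formulas for the PushASEP, a determinantal model with jumps in both directions. All these formulas on the ring are for one species. Coupled and multi-species periodic ASEPs have recently been studied in scaling and long-time limits \cite{ACS,BuPa}, but we know of no earlier integral formula for their transition probabilities.

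There is a natural candidate for such a formula: replace the scalar scattering factors of \cite{LSW} by the operator-valued ones of \cite{TW13}. The difficulty is the initial condition for the exclusion models. Already for one species it depends on cancellations between different integrals, and the proof in \cite{LSW} locates the zeros of scalar Bethe denominators. We use another argument. To each affine permutation we attach a periodic family of intervals, and we group the permutations according to their maximal intervals. After a deformation that makes all poles simple, the residues in a group add up to products of determinants of $0$--$1$ matrices. Whenever such a product is nonzero, one remaining integral vanishes.

The results extend each of the four main theorems of \cite{LSW}.
\begin{enumerate}
\item The transition formulas hold for any number of species (Theorems \ref{thm:asep} and \ref{thm:zrp}). The full ring is allowed, so the random walk on the affine Hecke algebra is covered.
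\item Pushing may be added to the ASEP, which gives one formula containing the models of \cite{LSW} and \cite{LS}. Pure pushing is solved with site-dependent rates (Theorem \ref{thm:push}).
\item The one point formulas become a formula for the joint law of all currents (Theorem \ref{thm:current}). For the $q$-TAZRP this removes the assumption of equal conductances in \cite[Theorem 4]{LSW}, also for one species.
\end{enumerate}
We do not address asymptotics or the completeness of the Bethe ansatz.

Several ingredients are borrowed. The affine sum, and the use of extremal variables for the $q$-TAZRP, come from \cite{LSW}. The operators $K_j$ below are Yang's \cite{Yang}, their deformation is the quantum Knizhnik--Zamolodchikov cocycle \cite{Che}, and the inhomogeneous plane waves are of the type used in \cite{BoPe}. Residues at coinciding variables are cancelled in pairs in \cite{TW08,LSW}, and our exchange of endpoints is in the spirit of the reflection principle \cite{GZ}. The cancellation of a scattering pole by a zero of a plane wave is also familiar; see for instance \cite[Section 2]{GGGMW}.

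\subsection{Description of models}\label{sec:models}

Fix $N\ge2$ and $L\ge2$, and unroll the ring onto $\Z$. Let $\cP$ be the set of integer sequences $X=(x_j)_{j\in\Z}$ with $x_{j+N}=x_j+L$. Let $\cX_N(L)$ and $\tilde\cX_N(L)$ be its subsets of strictly and of weakly increasing sequences. We write $|X|=x_1+\dots+x_N$, and $e_j$ for the indicator sequence of $j+N\Z$.

Particle $j$ has position $x_j$ and a color $c_j$ in a countable totally ordered set $\mathbb A$. We fix an increasing bijection $\theta$ of $\mathbb A$ and require
\[
c_{j+N}=\theta(c_j).
\]
Every move is made simultaneously by all periodic copies of a particle. Labels always increase from left to right, so two particles that pass each other exchange labels. Three choices of colors are of particular interest.
\begin{enumerate}
\item[(i)] The choice $\theta=\mathrm{id}$ gives the usual multi-species model with its winding number.
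\item[(ii)] Order $\mathbb A=\Z^2$ lexicographically and let $\theta(\gamma,m)=(\gamma,m+1)$. The first coordinates, which we call species, evolve as in (i). The second coordinates record the currents (Remark \ref{rem:current}).
\item[(iii)] Let $N=L$, $\mathbb A=\Z$ and $\theta(\gamma)=\gamma-N$, and let $-c$ be an affine permutation. The ASEP is then the affine Hecke walk of \cite{BuPa}, up to a constant time change.
\end{enumerate}
The deformation parameter is called $\tau$ in all three models. We put $[n]=1+\tau+\dots+\tau^{n-1}$, $[n]!=[1]\cdots[n]$ and $\tbin nk=[n]!/([k]!\,[n-k]!)$. Site rates $a_x>0$ satisfy $a_{x+L}=a_x$.

\subsubsection{ASEP on a ring}

Here $N\le L$, $X\in\cX_N(L)$, $0<p\le1$, $q=1-p$ and $\tau=q/p$. A particle jumps to an empty neighboring site at rate $p$ to the right and at rate $q$ to the left. If $x_{i+1}=x_i+1$, the colors $c_i,c_{i+1}$ are exchanged at rate $p$ when $c_i>c_{i+1}$ and at rate $q$ when $c_i<c_{i+1}$.

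\subsubsection{$q$-PushTASEP on a ring}

Here $N\le L$, $X\in\cX_N(L)$ and $0\le\tau<1$. At rate $a_x$ the particle at $x$ vacates its site and starts an instantaneous flight to the left, one site at a time.
\begin{itemize}
\item At an empty site the traveler lands with probability $1-\tau$, which ends the flight.
\item At a site holding a smaller color it takes the site with probability $1-\tau$, and the former occupant becomes the traveler.
\item In all other cases it flies on.
\end{itemize}
A flight may go around the ring, and the vacated site counts as empty. See \cite{BW,ANP,AMW} for dynamics of this type.

If $p>q$ and $\lambda\ge0$, the \emph{ASEP with pushing rate $\lambda$} is the superposition of the ASEP and the $q$-PushTASEP with $\tau=q/p$ and $a_x\equiv\lambda$. If $p\le q$ we set $\lambda=0$.

\subsubsection{$q$-TAZRP on a ring}

Here $X\in\tilde\cX_N(L)$ and $0\le\tau<1$. The particles at one site form a \emph{stack}. A state is a pair $(X,[c])$, where $[c]$ is the set of color sequences obtained from $c$ by periodic rearrangements within stacks. Suppose the stack at $x$ has $n_\gamma$ particles of color $\gamma$ and $n_{>\gamma}$ of larger colors. Then a particle of color $\gamma$ jumps from $x$ to $x+1$ at rate $a_x\tau^{n_{>\gamma}}[n_\gamma]$. This is Takeyama's model \cite{Tak} with site-dependent rates. We set $W(X)=\prod_{x=1}^L[n(x)]!$, where $n(x)$ is the size of the stack at $x$.

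\subsection{Statement of results}

Let $V$ be the $\ell^1$ space on the color sequences, with basis vectors $\ket c$ and coordinate functionals $\bra c$. Let $s_i$ be the permutation of $\Z$ that exchanges $i+kN$ and $i+1+kN$ for every $k$, and let $\omega(j)=j+1$. Define bounded operators on $V$ by
\begin{equation}\label{eq:T}
T_i\ket c=\begin{cases}\ket{c\circ s_i},&c_i\ge c_{i+1},\\ \tau\ket{c\circ s_i}+(1-\tau)\ket c,&c_i<c_{i+1},\end{cases}
\qquad \Omega\ket c=\ket{c\circ\omega}.
\end{equation}

Each model has scattering operators $R_i(z,w)$, plane waves $g_{y,x}(z)$, an energy $\epsilon(z)$ and a positively oriented contour $C$, all listed below. For $\sigma\in S_N$ define $A_\sigma$ by
\begin{equation}\label{eq:A}
A_{\mathrm{id}}=1,\qquad A_{\sigma s_i}=R_i(z_{\sigma(i)},z_{\sigma(i+1)})A_\sigma ,
\end{equation}
and for $1\le j\le N$ put
\begin{equation}\label{eq:K}
K_j=R_{j-1}(z_j,z_{j-1})\cdots R_1(z_j,z_1)\;\Omega^{-1}\;R_{N-1}(z_j,z_N)\cdots R_j(z_j,z_{j+1}).
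\end{equation}
By Lemma \ref{lem:A}, the recursion \eqref{eq:A} is consistent and the $K_j$ are commuting invertible operators. For $\LL=(\ell_1,\dots,\ell_N)\in\Z^N$ let $K_\LL=\prod_jK_j^{\ell_j}$, and let $\Z^N(n)$ be the set of $\LL$ with $\sum_j\ell_j=n$. Writing $d\mathbf z=\prod_{j=1}^N dz_j/(2\pi\mathrm i)$, we set
\begin{equation}\label{eq:u}
u_Y(X;t)=\sum_{\LL\in\Z^N(0)}\ \sum_{\sigma\in S_N}\ \oint_{C^N}A_\sigma K_\LL\prod_{j=1}^N g_{y_j,\,x_{\sigma^{-1}(j)}+\ell_jL}(z_j)\,e^{t\epsilon(z_j)}\,d\mathbf z .
\end{equation}
This series, and the series \eqref{eq:Psi} below, converge absolutely by Lemma \ref{lem:conv}.

\paragraph{ASEP on a ring.}
For this model the variables are called $\xi_j$. The contour is a small circle about $0$, and
\begin{equation}\label{eq:dataASEP}
\begin{gathered}
R_i(\xi,\eta)=-1+\frac{\eta-\xi}{p+q\xi\eta-\xi}\,(pT_i+q),\qquad g_{y,x}(\xi)=\xi^{x-y-1},\\
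\epsilon(\xi)=p\xi^{-1}+q\xi-1-\lambda\,\frac{1-\xi}{1-\tau\xi}.
\end{gathered}
\end{equation}

\begin{maintheorem}\label{thm:asep}
For the ASEP with pushing rate $\lambda$, all $X,Y\in\cX_N(L)$ and all color sequences $c,c^0$, the transition probability from $(Y,c^0)$ to $(X,c)$ is
\[
\prob_{Y,c^0}(X,c;t)=\bra c\,u_Y(X;t)\,\ket{c^0}.
\]
\end{maintheorem}

\paragraph{$q$-PushTASEP on a ring.}
Let $\prod'{}_{\!k=x}^{\,y}F(k)$ denote the usual product if $x\le y+1$, and $\prod_{k=y+1}^{x-1}F(k)^{-1}$ otherwise. Take
\begin{equation}\label{eq:R}
R_i(z,w)=\frac{(z-w)T_i-(1-\tau)z}{z-\tau w},\qquad \epsilon(z)=-z,
\end{equation}
\begin{equation}\label{eq:gpush}
g_{y,x}(z)=\frac{(\tau-1)a_y}{(a_x-\tau z)(a_y-\tau z)}\ \sideset{}{'}\prod_{k=x}^{y}\frac{a_k-\tau z}{a_k-z}.
\end{equation}
The contour is a union of small circles, one about each distinct value among $a_1,\dots,a_L$.

\begin{maintheorem}\label{thm:push}
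Assume that $a_x\ne\tau a_y$ for all $x,y$. The transition probability of the $q$-PushTASEP is
\[
\prob_{Y,c^0}(X,c;t)=\bra c\,u_Y(X;t)\,\ket{c^0}.
\]
\end{maintheorem}

The probabilities are continuous in the rates, so the excluded rates are reached by taking a limit.

\paragraph{$q$-TAZRP on a ring.}
Take $R_i$ and $\epsilon$ from \eqref{eq:R}, a circle $C=\{|z|=r\}$ with $r>\max_xa_x$, and
\begin{equation}\label{eq:gzrp}
g_{y,x}(z)=-\frac1{a_x}\ \sideset{}{'}\prod_{k=y}^{x}\frac{a_k}{a_k-z}.
\end{equation}

\begin{maintheorem}\label{thm:zrp}
Let $X,Y\in\tilde\cX_N(L)$, and put $\bra{[c]}=\sum_{c'\in[c]}\bra{c'}$. The transition probability of the $q$-TAZRP is
\[
\prob_{Y,[c^0]}(X,[c];t)=W(X)^{-1}\bra{[c]}\,u_Y(X;t)\,\ket{c^0}.
\]
\end{maintheorem}

\paragraph{One point distribution.}
Fix $M\in\Z$. At time $t$ the window $(M,M+L]$ contains $N$ particles. Define $\mathsf n(t)$ by saying that their labels are $1-\mathsf n(t),\dots,N-\mathsf n(t)$, and let $\mu(t)$ be the multiset of their colors. For the ASEP, the $q$-PushTASEP and the $q$-TAZRP, respectively, let
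\begin{equation}\label{eq:h}
h_{y,x}(\xi)=\frac{\xi^{x-y}}{1-\xi},\qquad h_{y,x}(z)=\frac{a_x-z}{(1-\tau)z}\,g_{y,x}(z),\qquad h_{y,x}(z)=-\frac{a_x}z\,g_{y,x}(z).
\end{equation}
Let $\Delta=\prod_{i<j}\frac{p(\xi_j-\xi_i)}{p+q\xi_i\xi_j-\xi_i}$ for the ASEP, and $\Delta=\prod_{i<j}\frac{z_i-z_j}{z_i-\tau z_j}$ otherwise. Let $Q$ be the Markov operator that replaces the word $c_1\cdots c_N$ by a rearrangement chosen with probability proportional to $\tau^{\inv}$. Here $\inv$ counts the pairs $i<j$ with $c_i>c_j$. Define
\begin{equation}\label{eq:Psi}
\Psi_n=\sum_{\LL\in\Z^N(n)}\oint_{C^N}\Delta\,QK_\LL\prod_{j=1}^Nh_{y_j,\,M+\ell_jL}(z_j)\,e^{t\epsilon(z_j)}\,d\mathbf z .
\end{equation}
Finally, let $\bra\mu$ be the sum of $\bra c$ over all $c$ such that $c_1,\dots,c_N$ form the multiset $\mu$.

\begin{maintheorem}\label{thm:current}
In the setting of any of Theorems \ref{thm:asep}--\ref{thm:zrp},
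\[
\prob_{Y,c^0}\bigl(\mathsf n(t)=n,\ \mu(t)=\mu\bigr)=\sum_{k=0}^N(-1)^k\tau^{k(k-1)/2}\tbin Nk\,\bra\mu\,\Omega^k\Psi_{n+k}\,\ket{c^0}.
\]
\end{maintheorem}

\begin{rem}\label{rem:current}
Use the colors (ii) of Section \ref{sec:models}. When a color $(\gamma,m)$ enters the window from the left, its copy $(\gamma,m+1)$ leaves on the right. So the net current of species $\gamma$ across the bond $(M,M+1)$ equals the decrease of $\sum_{(\gamma,m)\in\mu(t)}m$. Theorem \ref{thm:current} therefore gives the joint law of the currents of all species.
\end{rem}

\subsection{Outline}

Section \ref{sec:master} reduces each master equation to a free equation with boundary conditions. Section \ref{sec:cyclic} rewrites \eqref{eq:u} as a sum over affine permutations. Theorems \ref{thm:asep}--\ref{thm:zrp} are proved in Section \ref{sec:proof}, where the main step is Lemma \ref{lem:key}. Section \ref{sec:special} compares them with earlier formulas, and Section \ref{sec:onepoint} proves Theorem \ref{thm:current}. In Section \ref{sec:resolvent} the series over $\LL$ is summed. The convergence estimates are in Appendix \ref{sec:conv}.

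\section{Master equations, boundary conditions and initial conditions}\label{sec:master}

Let $G$ be the forward generator of one of the models. The total jump rate is bounded, so $G$ is bounded on the $\ell^1$ space of the states. The law at time $t$ is thus $\sum_{s\ge0}t^sG^s\delta/s!$, where $\delta$ is the initial point mass. We shall identify the coefficients $G^s\delta$ one at a time.

In this section $u$ is a function from $\cP$ to $V$. For each model we define a \emph{free operator} $H$ and show that it acts as $G$ when $u$ satisfies suitable boundary conditions. In the exclusion models $\bra cu(X)$ plays the role of the mass of the state $(X,c)$.

\subsection{ASEP}

The free operator of the ASEP without pushing is
\[
Hu(X)=\sum_{j=1}^N\bigl(p\,u(X-e_j)+q\,u(X+e_j)-u(X)\bigr),
\]
and the boundary condition is
\begin{equation}\label{eq:bcASEP}
p\,u(X)+q\,u(X+e_i+e_{i+1})=(pT_i+q)\,u(X+e_{i+1})\qquad\text{whenever }x_i=x_{i+1}.
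\end{equation}

\begin{lemma}\label{lem:mASEP}
If $u$ satisfies \eqref{eq:bcASEP}, then $Hu=Gu$ on $\cX_N(L)$.
\end{lemma}

\begin{proof}
Regroup $Hu(X)$ as $\sum_{i=1}^N\bigl(p\,u(X-e_{i+1})+q\,u(X+e_i)-u(X)\bigr)$. If $x_{i+1}>x_i+1$, the $i$th term is the gain and loss due to the jumps that widen or narrow the $i$th gap. If $x_{i+1}=x_i+1$, then \eqref{eq:bcASEP} at $X-e_{i+1}$ turns it into $p(T_i-1)u(X)$. By \eqref{eq:T}, $p(T_i-1)$ is the generator of the color exchanges.
\end{proof}

\subsection{$q$-PushTASEP}

Suppose that $u(X)=0$ whenever $|X|$ is sufficiently large and positive. Put
\[
F_ju(X)=\sum_{k\ge1}\tau^{k-1}a_{x_j+k}\,u(X+ke_j),\qquad Z_ju(X)=a_{x_j}u(X)-(1-\tau)F_ju(X),
\]
and $H=-\sum_{j=1}^NZ_j$. The boundary conditions are
\begin{equation}\label{eq:bc}
T_iu(X)=u(X),\qquad T_iZ_{i+1}u(X)=\tau Z_iu(X)\qquad\text{whenever }x_i=x_{i+1}.
\end{equation}

\begin{lemma}\label{lem:mPush}
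If such a function $u$ satisfies \eqref{eq:bc}, then $Hu=Gu$ on $\cX_N(L)$.
\end{lemma}

\begin{proof}
Write $X'=X+e_j$ and $a=a_{x_j+1}$. By definition,
\begin{equation}\label{eq:F1}
F_ju(X)=a\,u(X')+\tau F_ju(X').
\end{equation}
Hence $(1-\tau)F_ju(X)=(a-\tau Z_j)u(X')$. If $x_j+1=x_{j+1}$, this equals $T_j(a-Z_{j+1})u(X')$ by \eqref{eq:bc}. Thus
\begin{equation}\label{eq:F2}
F_ju(X)=T_jF_{j+1}u(X')\qquad\text{if }x_j+1=x_{j+1}.
\end{equation}

Say that a flight is in position $(X,j)$ if the traveler has label $j$ and has just arrived at $x_j$. Then $x_{j-1}\le x_j$, and the other gaps in a period are positive. There are two ways to reach this position.
\begin{itemize}
\item If $x_j+1<x_{j+1}$, the flight either started from $X'$, at rate $a$, or was in position $(X',j)$ and went on, with probability $\tau$.
\item If $x_j+1=x_{j+1}$, the flight was in position $(X',j+1)$. The encounter at the occupied site changed the colors by the Markov operator $T_j$.
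\end{itemize}
So, for the mass distribution $u|_{\cX_N(L)}$, the $V$-valued flux through $(X,j)$ obeys \eqref{eq:F1} in the first case and \eqref{eq:F2} in the second. It vanishes for large $|X|$, and therefore equals $F_ju(X)$ by downward induction on $|X|$.

For $X\in\cX_N(L)$ the traveler lands with probability $1-\tau$. The gain term of $Gu(X)$ is therefore $(1-\tau)\sum_jF_ju(X)$. The loss term is $\sum_ja_{x_j}u(X)$.
\end{proof}

\subsection{$q$-TAZRP}

Now put $Z_ju(X)=a_{x_j}u(X)-a_{x_j-1}u(X-e_j)$ and $H=-\sum_{j=1}^NZ_j$. The boundary conditions are again \eqref{eq:bc}. Define
\[
\Pi u(X,[c])=W(X)^{-1}\bra{[c]}u(X).
\]
It follows from \eqref{eq:T} that
\begin{equation}\label{eq:mallows}
T_iv=v\quad\Longleftrightarrow\quad \bra cv=\tau\bra{c\circ s_i}v\ \text{ whenever }c_i>c_{i+1}.
\end{equation}

\begin{lemma}\label{lem:mZRP}
If $u$ satisfies \eqref{eq:bc}, then $\Pi Hu=G\Pi u$.
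\end{lemma}

\begin{proof}
Consider a stack of $X$ at site $x$, with labels $i,\dots,i+n-1$. For $i\le k<i+n-1$ we have $\bra{[c]}T_k=\bra{[c]}$, so $\bra{[c]}Z_{k+1}u(X)=\tau\bra{[c]}Z_ku(X)$. The stack thus contributes to $\Pi Hu(X,[c])$ the amount
\[
\frac{[n]}{W(X)}\bra{[c]}\bigl(a_{x-1}u(X')-a_xu(X)\bigr),\qquad X'=X-e_i .
\]
The second term is the loss term, because the total rate out of the stack is $a_x[n]$.

In $X'$, particle $i$ is the last of a stack of some size $m$ at $x-1$, and $W(X')/W(X)=[m]/[n]$. Split the sum over $[c]$ according to the color $\gamma$ of particle $i$. Let $(X',[c'])$ be the state from which a jump of color $\gamma$ leads to $(X,[c])$. The part of $[c]$ under consideration consists of the sequences in $[c']$ in which particle $i$ has color $\gamma$.

By \eqref{eq:mallows}, the entries of $u(X')$ on $[c']$ are proportional to $\tau^{\inv}$, with inversions counted within stacks. For rearrangements of a word with multiplicities $m_\gamma$, MacMahon's formula reads $\sum\tau^{\inv}=[m]!/\prod_\gamma[m_\gamma]!$. Hence the words ending in $\gamma$ carry the fraction $\tau^{m_{>\gamma}}[m_\gamma]/[m]$ of the total. The resulting contribution is $a_{x-1}\tau^{m_{>\gamma}}[m_\gamma]\,\Pi u(X',[c'])$, which is the gain term.
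\end{proof}

The initial conditions to be checked are
\begin{equation}\label{eq:ic}
u_Y(X;0)=\delta_{X,Y}\qquad\text{and}\qquad \bra{[c]}u_Y(X;0)=\delta_{X,Y}W(Y)\bra{[c]},
\end{equation}
the first for $X,Y\in\cX_N(L)$ in the exclusion models, and the second for $X,Y\in\tilde\cX_N(L)$ in the $q$-TAZRP.

\section{Cyclic invariance}\label{sec:cyclic}

We first put the three models in the same variables. For the ASEP with $\tau\ne1$, substitute $\xi=(1-z)/(1-\tau z)$ and $\eta=(1-w)/(1-\tau w)$. Then
\begin{equation}\label{eq:subst}
\frac{p(\eta-\xi)}{p+q\xi\eta-\xi}=\frac{z-w}{z-\tau w},\qquad d\xi=\frac{(\tau-1)\,dz}{(1-\tau z)^2},\qquad \frac{\xi}{1-\xi}=\frac{1-z}{(1-\tau)z}.
\end{equation}
So $R_i$, $\Delta$, $C$ and the forms $g\,d\xi$ and $h\,d\xi$ become those of the $q$-PushTASEP with $a_x\equiv1$, where now $\tau>1$ is allowed. The last term of $\epsilon$ becomes $-\lambda z$.

The case $p=q$ of every statement follows by continuity in $p$ in the variables $\xi_j$, since the convergence in Lemma \ref{lem:conv} is locally uniform in $p$. From now on we assume $\tau\ne1$.

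Let $\ext$ be the group of bijections $\sigma$ of $\Z$ with $\sigma(j+N)=\sigma(j)+N$. The affine symmetric group $\aff$ is the subgroup generated by the $s_i$. It is a Coxeter group \cite[Section 8.3]{BB}, and $\ext=\aff\rtimes\langle\omega\rangle$ with $\omega s_i\omega^{-1}=s_{i+1}$.

An \emph{inversion} of $\sigma$ is a pair $(\alpha,\beta)$ with $\alpha<\beta$ and $\sigma^{-1}(\alpha)>\sigma^{-1}(\beta)$. We identify $(\alpha,\beta)$ with $(\alpha+N,\beta+N)$.

Let $d_j\in\ext$ subtract $N$ on $j+N\Z$ and fix all other integers, and put $d^\LL=\prod_jd_j^{\ell_j}$. Every $\sigma\in\ext$ has a unique expression $\sigma=d^\LL\bar\sigma$ with $\bar\sigma\in S_N$, and then
\begin{equation}\label{eq:decomp}
\sigma^{-1}(j)=\bar\sigma^{-1}(j)+N\ell_j,\qquad 1\le j\le N.
\end{equation}
The elements with $\LL\in\Z^N(n)$ form the coset $\aff\omega^{-n}$.

\begin{lemma}\label{lem:A}
Let $\kappa\ne0$, and let $z=(z_j)_{j\in\Z}$ satisfy $z_{j+N}=\kappa z_j$ and $z_j\ne\tau z_k$ for all $j,k$. There are unique invertible operators $A_\sigma(z)$, $\sigma\in\ext$, that satisfy \eqref{eq:A} for all $i$ together with $A_{\sigma\omega}=\Omega A_\sigma$. They have the following properties.
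\begin{enumerate}
\item[(a)] $A_\sigma$ is a product of a power of $\Omega$ and one factor $R_i(z_\alpha,z_\beta)$ for each inversion $(\alpha,\beta)$ of $\sigma$.
\item[(b)] $A_{\rho\sigma}(z)=A_\sigma(z\circ\rho)A_\rho(z)$.
\item[(c)] If $\rho$ is the periodic transposition of $\alpha\not\equiv\alpha'\pmod N$, and $z_\alpha=z_{\alpha'}$, then $A_{\rho\sigma}=-A_\sigma$.
\item[(d)] If $\kappa=1$, then the $K_j$ commute, and $A_{d^\LL\bar\sigma}=A_{\bar\sigma}K_\LL$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators \eqref{eq:T} satisfy $(T_i-1)(T_i+\tau)=0$ and the braid and commutation relations of the $s_i$. This is the standard Hecke algebra representation attached to the multi-species ASEP \cite{ADHR,BuPa}. Also $\Omega T_{i+1}=T_i\Omega$.

The operator $R_i(z,w)$ equals $(\tau z-w)/(z-\tau w)$ where $T_i=1$, and $-1$ where $T_i=-\tau$. Hence
\[
R_i(z,w)R_i(w,z)=1,\qquad R_i(z,z)=-1.
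\]
For $N\ge3$ we also have the Yang--Baxter equation
\[
R_i(z_2,z_3)R_{i+1}(z_1,z_3)R_i(z_1,z_2)=R_{i+1}(z_1,z_2)R_i(z_1,z_3)R_{i+1}(z_2,z_3).
\]
Indeed, $R_i(z_a,z_b)$ is a scalar multiple of $T_i-(1-\tau)k_{ab}$, where $k_{ab}=z_a/(z_a-z_b)$. The Hecke relations reduce the equation to the elementary identity $k_{13}(k_{12}+k_{23}-1)=k_{12}k_{23}$.

Since $R_i$ is homogeneous of degree $0$, the factor in \eqref{eq:A} depends only on $i$ modulo $N$. Thus the maps
\[
(\sigma,A)\mapsto\bigl(\sigma s_i,\,R_i(z_{\sigma(i)},z_{\sigma(i+1)})A\bigr),\qquad(\sigma,A)\mapsto(\sigma\omega,\Omega A)
\]
satisfy the defining relations of $\ext$. This gives existence and uniqueness.

Along a reduced word, each step $\sigma\to\sigma s_i$ creates exactly the inversion $(\sigma(i),\sigma(i+1))$. This proves (a). Both sides of (b) obey the same recursion in $\sigma$ and agree at the identity.

For (c), write $\rho=\nu s_i\nu^{-1}$ with $\{\nu(i),\nu(i+1)\}=\{\alpha,\alpha'\}$. As $z\circ\rho=z$, part (b) gives $A_\nu A_\rho=A_{\rho\nu}=A_{\nu s_i}=-A_\nu$. So $A_\rho=-1$, and (b) applies once more.

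For (d), the identity $d_j=s_j\cdots s_{N-1}\,\omega^{-1}s_1\cdots s_{j-1}$ gives $A_{d_j}=K_j$. The $d_j$ commute and fix $z$, so the claims follow from (b).
\end{proof}

We take $\kappa=1$ except in the proof of Lemma \ref{lem:key}. For $X\in\cP$, $\sigma\in\ext$ and a scalar function $f$, put
\begin{equation}\label{eq:I}
I_\sigma(X;f)=\oint_{C^N}A_\sigma f\prod_{j=1}^Ng_{y_j,\,x_{\sigma^{-1}(j)}}(z_j)\,d\mathbf z
=\oint_{C^N}A_\sigma f\prod_{j=1}^Ng_{y_{\sigma(j)},\,x_j}(z_{\sigma(j)})\,d\mathbf z .
\end{equation}
The two forms agree because $g_{y+L,x+L}=g_{y,x}$. For the same reason, $j$ may run over any set of representatives modulo $N$. With $E=\sum_{j=1}^N\epsilon(z_j)$, Lemma \ref{lem:A}(d) and \eqref{eq:decomp} give
\begin{equation}\label{eq:uaff}
u_Y(X;t)=\sum_{\sigma\in\aff}I_\sigma(X;e^{tE}).
\end{equation}
The rule $A_{\sigma\omega}=\Omega A_\sigma$ gives the cyclic invariance
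\begin{equation}\label{eq:cyc}
I_\sigma(X\circ\omega^k;f)=\Omega^k\,I_{\sigma\omega^{-k}}(X;f).
\end{equation}

\section{Proof of Theorems \ref{thm:asep}, \ref{thm:push} and \ref{thm:zrp}}\label{sec:proof}

By \eqref{eq:uaff} and Lemma \ref{lem:conv},
\[
u_Y(X;t)=\sum_{s\ge0}\frac{t^s}{s!}\,u_s(X),\qquad u_s(X)=\sum_{\sigma\in\aff}I_\sigma(X;E^s).
\]
We show that $u_{s+1}=Hu_s$, that every $u_s$ satisfies the boundary conditions, and that \eqref{eq:ic} holds. For the ASEP with pushing, $H$ is the free operator of the ASEP plus $\lambda$ times that of the $q$-PushTASEP with $a_x\equiv1$. Lemmas \ref{lem:mASEP}--\ref{lem:mZRP} then give, by induction on $s$, that $G^s\delta$ equals $u_s\ket{c^0}$ in the exclusion models and $\Pi u_s\ket{c^0}$ in the $q$-TAZRP. This proves the three theorems.

We use the notation
\[
x_j^\sigma=x_{\sigma^{-1}(j)},\qquad \delta_j=x_j^\sigma-y_j .
\]
The sequence $\delta_j$ is $N$-periodic. For $\sigma\in\aff$, \eqref{eq:decomp} gives $\sum_{j=1}^N\delta_j=|X|-|Y|$.

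In the exclusion models $A_\sigma$ is analytic inside the contours. If $\delta_j>s$, the whole integrand is analytic in the $j$th variable, so
\begin{equation}\label{eq:support}
I_\sigma(X;E^s)=0\quad\text{unless }\delta_j\le s\text{ for all }j.
\end{equation}
In these models, therefore, $u_s(X)$ is a finite sum, and it vanishes when $|X|>|Y|+Ns$.

\subsection{Free equation}

\begin{lemma}\label{lem:free}
We have $Z_ju_s(X)=\sum_{\sigma\in\aff}I_\sigma(X;z_{\sigma(j)}E^s)$, and $Hu_s=u_{s+1}$ in all three models.
\end{lemma}

\begin{proof}
We use the second form of \eqref{eq:I}. For the $q$-TAZRP, the first claim follows from
\begin{equation}\label{eq:rec1}
a_xg_{y,x}-a_{x-1}g_{y,x-1}=z\,g_{y,x}.
\end{equation}
For the $q$-PushTASEP we have
\begin{equation}\label{eq:rec2}
(a_x-z)\,g_{y,x}=(a_{x+1}-\tau z)\,g_{y,x+1}.
\end{equation}
Hence $(1-\tau)^{-1}\sum_\sigma I_\sigma(X;(a_{x_j}-z_{\sigma(j)})E^s)$ obeys the recursion \eqref{eq:F1}. It vanishes for large $|X|$, so it equals $F_ju_s(X)$. This is the first claim.

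Summing over $j$ shows that $-\sum_jZ_j$ multiplies every integrand by $-\sum_jz_j$. Likewise, the free operator of the ASEP multiplies it by $\sum_j(p\xi_j^{-1}+q\xi_j-1)$.
\end{proof}

\subsection{Boundary conditions}

\begin{lemma}\label{lem:bc}
The functions $u_s$ satisfy \eqref{eq:bc}. For the ASEP they also satisfy \eqref{eq:bcASEP}.
\end{lemma}

\begin{proof}
Let $x_i=x_{i+1}$, and pair $\sigma$ with $\sigma s_i$. The product of the $g$'s in \eqref{eq:I} is the same for both. Moreover $A_{\sigma s_i}=RA_\sigma$, where $R=R_i(z,w)$, $z=z_{\sigma(i)}$ and $w=z_{\sigma(i+1)}$. From \eqref{eq:R} and $T_i(T_i-1+\tau)=\tau$ we compute
\[
1+R=\frac{(z-w)(T_i+\tau)}{z-\tau w},\qquad z+wR=\frac{(z-w)(z+wT_i)}{z-\tau w},
\]
and $w+zR=(T_i-1+\tau)(z+wR)$. Consequently
\begin{equation}\label{eq:pair}
T_i(1+R)=1+R,\qquad T_i(w+zR)=\tau(z+wR).
\end{equation}
By Lemma \ref{lem:free}, these identities give \eqref{eq:bc} pair by pair.

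For the ASEP, $B=pT_i+q$ satisfies $B^2=B$. With $D=p+q\xi\eta$, formula \eqref{eq:dataASEP} gives
\[
(D-\eta B)+(D-\xi B)R_i(\xi,\eta)=0 .
\]
The same pairing now yields \eqref{eq:bcASEP}.
\end{proof}

\subsection{Initial conditions}

\subsubsection{Initial conditions for the $q$-TAZRP}

\begin{lemma}\label{lem:icZRP}
Let $X,Y\in\tilde\cX_N(L)$.
\begin{enumerate}
\item[(a)] If $f$ is entire, $\sigma\in\ext$ and $\min_j\delta_j<0$, then $I_\sigma(X;f)=0$.
\item[(b)] The second identity in \eqref{eq:ic} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
The pair $(\delta_j,\ \sigma^{-1}(j)-j)$ is $N$-periodic in $j$. For any inversion $(\alpha,\beta)$ it is lexicographically larger at $\alpha$ than at $\beta$.

Let $\beta$ minimize this pair. By Lemma \ref{lem:A}(a), $z_\beta$ occurs in $A_\sigma$ only as a second argument, so $A_\sigma$ is analytic in $|z_\beta|\le r$. If $\delta_\beta<0$, the corresponding $g$ is a polynomial, and the integral vanishes. This proves (a).

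Now let $f=1$ and $\sigma\in\aff$, and let $\alpha$ maximize the pair. Then $z_\alpha$ occurs only as a first argument, so $A_\sigma$ is analytic and bounded in $|z_\alpha|\ge r$. If $\delta_\alpha>0$, the corresponding $g$ is $O(z_\alpha^{-2})$, and the integral vanishes.

Only the terms with all $\delta_j=0$ remain. For such a term the increasing sequences $X$ and $Y$ take each value equally often, so $Y=X\circ\omega^k$ for some $k$. Since $|X|=|Y|$, we get $X=Y$. Thus $\sigma$ belongs to the product of the symmetric groups of the stacks.

In that case $g_{y_j,y_j}(z_j)=1/(z_j-a_{y_j})$. Expand the contours to infinity in order of decreasing $\sigma^{-1}(j)-j$. At each step the current variable occurs only as a first argument, and $R_i(z,w)\to T_i-1+\tau$ as $z\to\infty$. Each such factor multiplies $\bra{[c]}$ by $\tau$. So $\bra{[c]}I_\sigma(Y;1)=\tau^{\mathrm{length}(\sigma)}\bra{[c]}$, and these powers of $\tau$ sum to $W(Y)$.
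\end{proof}

\subsubsection{Initial conditions for the ASEP and the $q$-PushTASEP}

By \eqref{eq:subst}, the following lemma covers both models.

\begin{lemma}\label{lem:key}
Let $\tau\ge0$, assume that $a_x\ne\tau a_y$ for all $x,y$, and let $g$ be given by \eqref{eq:gpush}. Then
\[
\sum_{\sigma\in\aff}I_\sigma(X;1)=\delta_{X,Y}\qquad\text{for all }X,Y\in\cX_N(L).
\]
\end{lemma}

\begin{proof}
Write $I_\sigma=I_\sigma(X;1)$.

\emph{Step 1: intervals.}
By \eqref{eq:support}, only the finite set
\[
\Sigma=\{\sigma\in\aff:\ x_j^\sigma\le y_j\text{ for all }j\}
\]
contributes. To $\sigma\in\Sigma$ attach the intervals $J_j^\sigma=[x_j^\sigma,y_j]$, $j\in\Z$. They satisfy $J^\sigma_{j+N}=J^\sigma_j+L$. Their left endpoints are distinct, and so are their right endpoints. Because $X$ and $Y$ are strictly increasing,
\begin{equation}\label{eq:nest}
(\alpha,\beta)\text{ is an inversion of }\sigma\iff J_\alpha^\sigma\subsetneq J_\beta^\sigma\iff x^\sigma_\beta<x^\sigma_\alpha\le y_\alpha<y_\beta .
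\end{equation}

Let $\cM(\sigma)$ be the family of those intervals that are maximal under inclusion. The lengths are bounded, so every interval lies in a member of $\cM(\sigma)$.

If all intervals are points, then $\sigma$ has no inversions, so $\sigma=\mathrm{id}$ and $X=Y$. Conversely, if $X=Y$, then the lengths sum to zero, so $\Sigma=\{\mathrm{id}\}$, and $I_{\mathrm{id}}=1$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
\sum_{\sigma\in\Sigma_\cM}I_\sigma=0,\qquad \Sigma_\cM=\{\sigma\in\Sigma:\ \cM(\sigma)=\cM\},
\end{equation}
for each family $\cM$ that occurs and contains an interval of positive length.

Fix such a family. Let $\cI$ be the periodic set of indices $\alpha$ for which $y_\alpha$ is not the right endpoint of a member of $\cM$. Let $\Sigma'$ be the set of $\sigma\in\Sigma$ for which the intervals $J^\sigma_j$, $j\notin\cI$, are the members of $\cM$. Call an interval \emph{covered} if it lies in some member of $\cM$. No member of $\cM$ contains another, so
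\begin{equation}\label{eq:covered}
\Sigma_\cM=\{\sigma\in\Sigma':\ J^\sigma_\alpha\text{ is covered for every }\alpha\in\cI\}.
\end{equation}

\emph{Step 2: separating the poles.}
Move $a_1,\dots,a_L$ slightly, take $\kappa$ close to $1$, and extend the parameters and the variables by
\[
a_{x+L}=\kappa a_x,\qquad z_{j+N}=\kappa z_j .
\]
Define $I_\sigma$ by the first form of \eqref{eq:I}, with the same contour $C$.

Only finitely many $a_x$ and $z_j$ occur in \eqref{eq:goal}. For a small deformation, then, the $a_x$ that occur stay inside $C$, the zeros of the factors $a_x-\tau z$ stay outside, and $A_\sigma$ stays analytic inside the contours. In particular, the sum in \eqref{eq:goal} is continuous in the deformation. By density we may assume that the $a_x$, $x\in\Z$, are distinct and that $a_x\ne\tau a_y$ for all $x,y\in\Z$.

The poles of $g_{y,x}$ inside $C$ are now the simple poles $a_m$, $x\le m\le y$. By \eqref{eq:gpush}, the residue at $a_m$ is a product $\varphi(x,m)\psi(m,y)$, where
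\begin{equation}\label{eq:res}
\varphi(x,m)=\frac{(1-\tau)a_m}{a_x-\tau a_m}\prod_{k=x}^{m-1}\frac{a_k-\tau a_m}{a_k-a_m},\qquad
\psi(m,y)=\frac{(1-\tau)a_y}{a_y-\tau a_m}\prod_{k=m+1}^{y}\frac{a_k-\tau a_m}{a_k-a_m}.
\end{equation}
Both factors are homogeneous of degree $0$ in the $a_k$. They are thus unchanged when both arguments are shifted by $L$.

A \emph{marking} is an integer sequence $\mathbf m=(m_\alpha)_{\alpha\in\cI}$ with $m_{\alpha+N}=m_\alpha+L$. It is \emph{compatible} with $\sigma\in\Sigma'$ if $m_\alpha\in J^\sigma_\alpha$ for all $\alpha\in\cI$. Evaluate by residues the integrals over $z_\alpha$, $\alpha\in\cI\cap[1,N]$. This gives
\[
I_\sigma=\sum_{\mathbf m\text{ compatible with }\sigma}I_{\sigma,\mathbf m},
\]
where $I_{\sigma,\mathbf m}$ is an integral over the remaining variables. In its integrand $z_\alpha=a_{m_\alpha}$ for all $\alpha\in\cI$, since both sides are multiplied by $\kappa$ when $\alpha$ increases by $N$.

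\emph{Step 3: exchanging left endpoints.}
Fix a marking $\mathbf m$, and put $\cI_k=\{\alpha\in\cI:m_\alpha=k\}$. The sets $\cI_1,\dots,\cI_L$ together contain exactly one representative of each class of $\cI$ modulo $N$. The product $\Gamma$ of their symmetric groups, extended periodically, is therefore a subgroup of $\aff$.

For $\rho\in\Gamma$ we have $x^{\rho\sigma}_\alpha=x^\sigma_{\rho^{-1}(\alpha)}$. In other words, $\rho$ permutes the left endpoints of intervals that have the same mark. So $\Gamma$ acts freely on the set of $\sigma\in\Sigma'$ compatible with $\mathbf m$.

This action leaves the product of the residues unchanged, because it only permutes the factors $\varphi$ in \eqref{eq:res}. By Lemma \ref{lem:A}(c), each transposition in $\Gamma$ changes the sign of $A_\sigma$. (The lemma applies for generic values of the remaining variables, and the identity extends by continuity.) Hence
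\[
I_{\rho\sigma,\mathbf m}=\sgn(\rho)\,I_{\sigma,\mathbf m}.
\]
Consider an orbit that meets $\Sigma_\cM$, and choose $\sigma\in\Sigma_\cM$ in it. By \eqref{eq:covered} and the periodicity of $\cM$, the contribution of this marking and this orbit to \eqref{eq:goal} is
\begin{equation}\label{eq:orbit}
I_{\sigma,\mathbf m}\prod_{k=1}^L\det B_k,\qquad B_k=\Bigl(\mathbf 1\bigl\{[x^\sigma_{\alpha'},y_\alpha]\text{ is covered}\bigr\}\Bigr)_{\alpha,\alpha'\in\cI_k}.
\end{equation}

\emph{Step 4: every contribution is zero.}
Choose $\beta\in[1,N]\setminus\cI$ such that $J_\beta^\sigma=[x,y]$ has $x<y$. All indices $\alpha$ with $J_\alpha^\sigma\subsetneq J_\beta^\sigma$ belong to $\cI$, and their marks satisfy $x<m_\alpha<y$ by \eqref{eq:nest}. There are two cases.

Suppose that two of these indices, $\alpha$ and $\alpha'$, have the same mark. After their left endpoints are exchanged, both intervals still lie in $J^\sigma_\beta$. By periodicity, some $B_k$ then has two permutations in its support, namely the identity and a transposition.

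On the other hand, a subinterval of a covered interval is covered. So the supports of the rows of $B_k$ decrease as $y_\alpha$ increases, and they form a chain. If $\det B_k\ne0$, these supports are nonempty and distinct. Their sizes are then $1,2,\dots,|\cI_k|$, and only one permutation lies in the support of $B_k$. We conclude that $\det B_k=0$.

Suppose instead that the marks of these indices are distinct. Regard the integrand of $I_{\sigma,\mathbf m}$ as a function of $z_\beta$. Since $J^\sigma_\beta$ is maximal, \eqref{eq:nest} shows that no index congruent to $\beta$ is the first member of an inversion. By Lemma \ref{lem:A}(a), $A_\sigma$ depends on $z_\beta$ through exactly one factor $R_i(a_{m_\alpha},z_\beta)$ for each $\alpha$ with $J_\alpha^\sigma\subsetneq J_\beta^\sigma$. This factor is a polynomial of degree at most one in $z_\beta$, divided by $a_{m_\alpha}-\tau z_\beta$. The only other factor that depends on $z_\beta$ is
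\[
g_{y,x}(z_\beta)=(\tau-1)a_y\,\frac{\prod_{x<k<y}(a_k-\tau z_\beta)}{\prod_{x\le k\le y}(a_k-z_\beta)} .
\]
The marks are distinct and lie strictly between $x$ and $y$, so each denominator cancels its own factor of this numerator. What remains is
\[
\frac{P(z_\beta)}{\prod_{x\le k\le y}(a_k-z_\beta)},
\]
with an operator-valued polynomial $P$ of degree at most $y-x-1$. All poles of this function are inside $C$, and it is $O(z_\beta^{-2})$ at infinity. Hence $I_{\sigma,\mathbf m}=0$.

In both cases \eqref{eq:orbit} vanishes. This proves \eqref{eq:goal}.
\end{proof}

\section{Formulas for one species and for the line}\label{sec:special}

With a single color, $T_i=\Omega=1$. For the ASEP this gives
\[
R_i(\xi_\alpha,\xi_\beta)=-\frac{p+q\xi_\alpha\xi_\beta-\xi_\beta}{p+q\xi_\alpha\xi_\beta-\xi_\alpha},\qquad
K_j=(-1)^{N-1}\prod_{k=1}^N\frac{p+q\xi_j\xi_k-\xi_k}{p+q\xi_j\xi_k-\xi_j}.
\]
The signs cancel in $K_\LL$ when $\LL\in\Z^N(0)$. So Theorem \ref{thm:asep} with $\lambda=0$ becomes \cite[Theorem 1]{LSW}, term by term. With $q=0$ and $\lambda>0$, the model is the PushASEP of \cite{LS}, up to a constant time change.

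Theorem \ref{thm:zrp} becomes \cite[Theorem 3]{LSW} once the order of the labels is reversed. Our $\tau$ and $a_x$ are called $q$ and $b_{[x]}$ there.

For any number of colors and $\lambda=0$, the term $\LL=0$ in Theorem \ref{thm:asep} does not involve $L$. It is the formula for the multi-species ASEP on the line \cite{TW13,Lee}.

\section{One point distribution}\label{sec:onepoint}

We encode the boundary conditions as a quadratic relation in a noncommutative algebra, a device used for zero range models by Povolotsky \cite{Pov}. The sum over the window then telescopes from site to site.

\begin{proof}[Proof of Theorem \ref{thm:current}]
Let $\mathsf g_x$, $\mathsf h_x$ and $\mathsf f_x$ denote $g_{y,x}(z)$, $h_{y,x}(z)$ and $g_{y,x}(z)/z$, regarded as functions of $(y,z)$. By \eqref{eq:h}, \eqref{eq:rec1} and \eqref{eq:rec2},
\begin{equation}\label{eq:letters}
\mathsf h_{x-1}=\mathsf g_x+\mathsf h_x,\qquad
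\mathsf h_x=\begin{cases}(a_x\mathsf f_x-\mathsf g_x)/(1-\tau)&\text{in the exclusion models},\\ -a_x\mathsf f_x&\text{in the $q$-TAZRP}.\end{cases}
\end{equation}
Form the tensor algebra of the span of the $\mathsf g_x$ and $\mathsf h_x$. On its part of degree $N$ define a linear functional by
\[
\Lambda(\phi_1\cdots\phi_N)=\sum_{\sigma\in\aff\omega^{-n}}\oint_{C^N}\bra\mu A_\sigma\ket{c^0}\,e^{tE}\prod_{j=1}^N\phi_j(y_{\sigma(j)},z_{\sigma(j)})\,d\mathbf z .
\]
The series converges absolutely by Lemma \ref{lem:conv}.

The event in the theorem consists of the states $(X\circ\omega^n,c\circ\omega^n)$ with $M<x_1$, $x_N\le M+L$ and $\{c_1,\dots,c_N\}=\mu$. Note that $\bra{c\circ\omega^n}=\bra c\Omega^{-n}$. By Theorems \ref{thm:asep}--\ref{thm:zrp} and \eqref{eq:cyc}, its probability is
\begin{equation}\label{eq:window}
\Lambda\Bigl(\sum_{X:\ M<x_1,\ x_N\le M+L}W(X)^{-1}\,\mathsf g_{x_1}\cdots\mathsf g_{x_N}\Bigr).
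\end{equation}
Here $X$ runs over the configurations of the model, and $W(X)=1$ in the exclusion models.

For $1\le i<N$ we have $\bra\mu T_i=\bra\mu$. Pair $\sigma$ with $\sigma s_i$ and use the second identity in \eqref{eq:pair}. This shows that $\Lambda$ vanishes on every product that has $\mathsf f_x\mathsf g_x-\tau\mathsf g_x\mathsf f_x$ in positions $i,i+1$. We may therefore compute modulo the relations
\[
\mathsf f_x\mathsf g_x=\tau\,\mathsf g_x\mathsf f_x .
\]

Consider the formal series $\exp_\tau(\phi)=\sum_{k\ge0}\phi^k/[k]!$. In the $q$-TAZRP we have $\mathsf h_x\mathsf g_x=\tau\mathsf g_x\mathsf h_x$. Sch\"utzenberger's binomial theorem for $\tau$-commuting variables gives
\[
\exp_\tau(\mathsf h_{x-1})=\exp_\tau(\mathsf g_x)\exp_\tau(\mathsf h_x).
\]
In the exclusion models, $\mathsf h_{x-1}=(a_x\mathsf f_x-\tau\mathsf g_x)/(1-\tau)$ by \eqref{eq:letters}, so $\mathsf h_{x-1}\mathsf g_x=\tau\mathsf g_x\mathsf h_x$. Hence
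\[
\mathsf h_{x-1}^k-\mathsf h_x^k=\sum_{i=0}^{k-1}\mathsf h_{x-1}^i\,\mathsf g_x\,\mathsf h_x^{k-1-i}=[k]\,\mathsf g_x\mathsf h_x^{k-1},
\]
which means that $\exp_\tau(\mathsf h_{x-1})=(1+\mathsf g_x)\exp_\tau(\mathsf h_x)$.

The sum in \eqref{eq:window} is the degree $N$ part of the ordered product over $x=M+1,\dots,M+L$ of $\exp_\tau(\mathsf g_x)$, or of $1+\mathsf g_x$ in the exclusion models. In both cases this product telescopes to $\exp_\tau(\mathsf h_M)\exp_\tau(\mathsf h_{M+L})^{-1}$. By Euler's formula for the reciprocal of $\exp_\tau$, the probability \eqref{eq:window} equals
\begin{equation}\label{eq:euler}
\sum_{k=0}^N\frac{(-1)^k\tau^{k(k-1)/2}}{[k]!\,[N-k]!}\,\Lambda\bigl(\mathsf h_M^{N-k}\,\mathsf h_{M+L}^k\bigr).
\end{equation}

Let $X^0\in\cP$ have $x_1^0=\dots=x_N^0=M$. The subscripts of the word in \eqref{eq:euler} are those of $X^0\circ\omega^k$. Apply \eqref{eq:cyc}, which holds equally with $h$ in place of $g$, and then Lemma \ref{lem:A}(d). We obtain
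\[
\Lambda\bigl(\mathsf h_M^{N-k}\mathsf h_{M+L}^k\bigr)=\sum_{\LL\in\Z^N(n+k)}\oint_{C^N}\bra\mu\,\Omega^k\Bigl(\sum_{\sigma\in S_N}A_\sigma\Bigr)K_\LL\ket{c^0}\,e^{tE}\prod_{j=1}^Nh_{y_j,\,M+\ell_jL}(z_j)\,d\mathbf z .
\]

It remains to show that $\sum_{\sigma\in S_N}A_\sigma=[N]!\,\Delta\,Q$. The vector $\sum_\sigma A_\sigma\ket c$ is supported on the rearrangements of $c_1\cdots c_N$. By the first identity in \eqref{eq:pair}, it is fixed by $T_1,\dots,T_{N-1}$. So it is a multiple of $Q\ket c$, by \eqref{eq:mallows}. Each $T_i$ preserves the sum of the coordinates, so the multiple is found by setting all $T_i=1$. It equals
\[
\Delta\sum_{\sigma\in S_N}\prod_{i<j}\frac{z_{\sigma(i)}-\tau z_{\sigma(j)}}{z_{\sigma(i)}-z_{\sigma(j)}}=[N]!\,\Delta,
\]
by the symmetrization identity \cite[III, (1.4)]{Mac}.
\end{proof}

\begin{corollary}\label{cor:tagged}
With one color, in the setting of any of Theorems \ref{thm:asep}--\ref{thm:zrp},
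\[
\prob_Y\bigl(x_m(t)>M\bigr)=\sum_{k=0}^{N-1}(-1)^k\tau^{k(k+1)/2}\tbin{N-1}k\,\Psi_{k+1-m}.
\]
\end{corollary}

\begin{proof}
Let $\mathsf S$ be the shift $\Psi_n\mapsto\Psi_{n+1}$. By the $\tau$-binomial theorem, Theorem \ref{thm:current} reads
\[
\prob_Y(\mathsf n(t)=n)=(1-\mathsf S)\prod_{i=1}^{N-1}(1-\tau^i\mathsf S)\,\Psi_n .
\]
The event $x_m(t)>M$ is the event $\mathsf n(t)\ge1-m$. The sum over these $n$ telescopes, because $\Psi_n\to0$ as $n\to+\infty$ by Lemma \ref{lem:conv}. Expanding the product gives the result.
\end{proof}

For the ASEP with $\lambda=0$, this is \cite[Theorem 2]{LSW} with $M$ shifted by one. For the $q$-TAZRP it gives the law of a tagged particle for arbitrary positive rates.

\section{Resolvent formulas}\label{sec:resolvent}

Since the $K_j$ commute, the series over $\LL$ can be summed.

\begin{proposition}\label{prop:resASEP}
For the ASEP, let $r>0$ be small. Let $\tilde C$ be the positively oriented boundary of the annulus $r/2\le|\xi|\le2r$. Then
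\[
u_Y(X;t)=\oint_{|\zeta|=r^{-L}}\frac{d\zeta}{2\pi\mathrm i\,\zeta}\oint_{\tilde C^N}\sum_{\sigma\in S_N}A_\sigma\prod_{j=1}^N\xi_j^{x_{\sigma^{-1}(j)}-y_j-1}e^{t\epsilon(\xi_j)}\bigl(\zeta\xi_j^LK_j-1\bigr)^{-1}\,d\boldsymbol\xi .
\]
\end{proposition}

\begin{proof}
At the origin $K_j=(-1)^{N-1}\Omega^{-1}$ is an isometry. So for small $r$ we have $\|K_j^{\pm1}\|<2$ whenever all $|\xi_k|\le2r$. Put $D_j=\zeta\xi_j^LK_j$. Then $(D_j-1)^{-1}$ equals $\sum_{\ell<0}D_j^\ell$ for $\xi_j$ on the outer circle, and $-\sum_{\ell\ge0}D_j^\ell$ on the inner one. Both series converge uniformly.

Insert them, and move the contours of each term to $C$. The inner circle is oriented clockwise, so we obtain the terms of \eqref{eq:u} for all $\LL\in\Z^N$, with weights $\zeta^{\ell_1+\dots+\ell_N}$. The integral over $\zeta$ selects $\Z^N(0)$.
\end{proof}

The singularities in the annuli occur where some $\zeta\xi_j^LK_j-1$ fails to be invertible. For one species, the equations $\zeta\xi_j^LK_j=1$ are the Bethe equations of \cite[Section 8]{LSW}, up to the sign of $\zeta$.

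For the $q$-TAZRP we can also forget the winding number, and a single $N$-fold integral remains.

\begin{proposition}\label{prop:resZRP}
Let $\theta=\mathrm{id}$, and let $X,Y\in\tilde\cX_N(L)$ have $x_j,y_j\in[1,L]$ for $1\le j\le N$. If the radius $r$ of $C$ is large, the transition probability from $(Y,[c^0])$ to $(X,[c])$ of the $q$-TAZRP on $\Z/L\Z$ is
\[
\frac1{W(X)}\oint_{C^N}\bra{[c]}\sum_{\sigma\in S_N}A_\sigma\prod_{j=1}^Ng_{y_j,\,x_{\sigma^{-1}(j)}}(z_j)\,e^{-tz_j}\Bigl(1-K_j\prod_{k=1}^L\frac{a_k}{a_k-z_j}\Bigr)^{-1}\ket{c^0}\,d\mathbf z .
\]
\end{proposition}

\begin{proof}
Sum Theorem \ref{thm:zrp} over the lifts $(X\circ\omega^n,[c\circ\omega^n])$, $n\in\Z$. By \eqref{eq:cyc}, this extends the sum in \eqref{eq:u} to all $\LL\in\Z^N$. If some $\ell_j<0$, then $\delta_j<0$, and the term vanishes by Lemma \ref{lem:icZRP}(a).

Now $g_{y,x+L}(z)=g_{y,x}(z)\prod_{k=1}^La_k/(a_k-z)$. By homogeneity, $\|K_j\|$ is bounded on $C^N$ uniformly in $r$. So for large $r$ the remaining sums over $\ell_j\ge0$ are uniformly convergent geometric series.
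\end{proof}

\appendix
\section{Convergence lemma for the three models}\label{sec:conv}

Fix $X\in\cP$, $Y$, $t\ge0$ and $n_0\in\Z$. Let $\tilde I_\sigma(f)$ be the second integral in \eqref{eq:I}, with $g$ replaced by $h$ for an arbitrary fixed set of indices $j$, possibly empty.

\begin{lemma}\label{lem:conv}
We have
\[
\sum_{n\ge n_0}\ \sum_{\sigma\in\aff\omega^{-n}}\ \sum_{s\ge0}\frac{t^s}{s!}\,\bigl\|\tilde I_\sigma(E^s)\bigr\|<\infty .
\]
For the ASEP the convergence is locally uniform in $p$.
\end{lemma}

\begin{proof}
Write $\sigma=d^\LL\bar\sigma$ and $\|\LL\|=\sum_j|\ell_j|$. The letter $b$ denotes constants independent of $\sigma$ and $s$. We have $\delta_j=L\ell_j+O(1)$. By Lemma \ref{lem:A}(d), $\|A_\sigma\|\le b^{\|\LL\|+1}$ on $C^N$.

\emph{Exclusion models.} Statement \eqref{eq:support} also holds for $\tilde I_\sigma$, for the same reason. Together with $\sum_j\ell_j\ge n_0$, it gives $\|\LL\|\le b(s+1)$ for every nonzero term. For each $s$ there are thus $O((s+1)^N)$ nonzero terms, each of norm at most $b^{s+1}$. The factor $t^s/s!$ makes the series converge. In the variables $\xi_j$ all these constants are locally uniform in $p$.

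\emph{$q$-TAZRP.} We adapt the argument of \cite[Appendix A]{LSW}. The integrals do not depend on the radius, so we may take $r\ge\max(1,2\max_xa_x)$. The constants $b$ will not depend on $r$. On $C$ we have
\[
|g_{y,x}|,\ |h_{y,x}|\le b^{|x-y|+1}\,r^{y-x}.
\]

Let $\beta\in[1,N]$ minimize $\sigma^{-1}(j)-j$. Then $\beta$ is never the first member of an inversion, so $A_\sigma$ is analytic in $|z_\beta|\le r$. By \eqref{eq:decomp}, $\ell_j\ge\ell_\beta-1$ for all $j$. Hence
\[
\|\LL\|\le b(m+1),\qquad\text{where } m=n-n_0+\max(0,-\ell_\beta).
\]

For $x<y$, the function $g_{y,x}$ is a polynomial. So is $h_{y,x}(z)-1/z$, because $h_{y,y-1}=1/z$ and $h_{y,x-1}=g_{y,x}+h_{y,x}$. Therefore, if $\delta_\beta<0$, the plane wave in $z_\beta$ may be replaced by $0$ or by $1/z_\beta$ without changing the integral.

After this replacement, the product of the plane waves is at most $b^{m+1}r^{-D}$ in absolute value, where
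\[
D=\sum_{j=1}^N\delta_j+\max(0,-\delta_\beta)=Lm+O(1).
\]
Since $|E|\le Nr$, the sum over $s$ is at most a constant depending on $r$ times $(b/r^L)^m$. There are $O((m+1)^N)$ permutations with a given $m$. Choosing $r$ with $r^L>b$ completes the proof.
\end{proof}

\end{document}
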